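**A Non-Abelian Gauge Field at the Band Bottom for Perovskite Exciton-Polariton Condensates**

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Exciton-polaritons in birefringent lead halide perovskite microcavities feel a non-Abelian gauge field only near diabolical points, far above the band minimum. Here we show from Maxwell's equations how to place the gauge field at the band minimum itself. An ordinary reciprocal layered cavity has at most two degenerate modes at normal incidence, and their linear spin-orbit coupling is Abelian. A reflective polarizer between two crossed birefringent plates removes this restriction without a magnetic field or lateral patterning. The cavity then has three degenerate modes and realizes the isotropic spin-1 Rashba Hamiltonian, with a ring of band minima. We give its parameters in closed form and bound the error. In the resulting mean-field model, the exact ground states at every density are polarization helices on the ring, and they are nonlinearly stable. The work is theoretical.

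**INTRODUCTION**

Spin-orbit coupling (SOC) acts as a gauge potential **A**. When $[A_x,A_y]\neq0$, even a uniform potential has a field strength, and we use "non-Abelian" in this sense. Spencer et al. (*1*) observed such a field for exciton-polaritons in CsPbBr₃ microcavities, following the proposal of Terças et al. (*2*); see also (*3*). With $\hbar=c=1$ and $k_\pm=k_x\pm ik_y$, their Hamiltonian is

$$H=E_0+ak^2+\begin{pmatrix}0&\beta k_-^2-\alpha\\ \beta k_+^2-\alpha&0\end{pmatrix}.\qquad(1)$$

It takes the Rashba form near the diabolical points $k=\sqrt{\alpha/\beta}$. Because $\beta<a$, however, the lower band has its only minimum at $k=0$, where no term linear in **k** is present. The condensates of (*1*) formed there, and condensation within the gauge field was left open.

Two lines of work have approached this goal. The first stays at finite momentum. Ballistic condensates have been produced near the tilted diabolical points of CsPbBr₃, although not in the ground state (*4, 5*), and a non-Abelian field occurs at the Dirac points of patterned cavities (*6*). The second uses a tilted optic axis to create SOC linear in **k** at normal incidence (*7*), and has led to condensates with spin and density stripes (*8, 9*). That coupling has equal Rashba and Dresselhaus parts. It is Abelian and gives two band minima rather than a ring.

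The design closest to ours is the double liquid-crystal cavity of Kokhanchik et al. (*10*), which has gapped diabolical points and Berry curvature. When two cavities are weakly coupled through an ordinary mirror, their linear terms act on disjoint pairs of modes and still commute. For bulk media, Chen et al. (*11*) obtained noncommuting $A_x,A_y$ using gyrotropy.

Here we construct a laterally uniform, reciprocal cavity whose band bottom lies in a non-Abelian gauge field. To our knowledge, no such cavity has been proposed or realized. The Hamiltonian we reach has been studied for cold atoms (*12, 13*). The new results are its optical realization and the exact condensate for the interactions specific to this cavity.

**RESULTS AND DISCUSSIONS**

We consider lossless layers between ideal mirrors. The layers may be anisotropic and may contain excitons (Materials and Methods). A stack is reciprocal if its permittivity tensor is real. We first identify the obstacle.

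**Result 1.** *A reciprocal stack with finite permittivities has at most two modes of the same frequency at $k=0$. If it has two, their Hamiltonian to first order in* **k** *is $\omega_0+(\mathbf w\cdot\mathbf k)\sigma_y$ for a real vector* **w**.

This is the familiar time-reversal constraint combined with a count of modes (Supplementary text 2). No choice of crystals, tilts or twists makes an exactly degenerate doublet non-Abelian. A reciprocal design needs a third mode, and therefore an element that is effectively singular.

A reflective polarizer is such an element. It transmits $x$ polarization and reflects $y$ polarization. Place it at $z=0$ between two half-cavities, each of which would be doubly degenerate at $\omega_0$ if closed by a mirror. An $x$-polarized mode $|0\rangle$ is then shared by both halves, while each half keeps its own $y$-polarized mode, $|1\rangle$ or $|2\rangle$. Define

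$$L_j=i\big(|0\rangle\langle j|-|j\rangle\langle0|\big)\quad(j=1,2),\qquad L_3=-i[L_1,L_2].\qquad(2)$$

These are spin-1 matrices.

**Result 2.** *Join any two reciprocal, doubly degenerate half-cavities by an ideal polarizer. The cavity has three modes at $(\omega_0,k=0)$. Its linear SOC is non-Abelian if and only if the vectors $\mathbf w_1,\mathbf w_2$ of the two halves are linearly independent.*

Each half contributes an Abelian coupling. The two couplings fail to commute because both involve $|0\rangle$ (Supplementary text 2).

An isotropic field is obtained from the stack

mirror | perovskite film | plate 2 | polarizer | plate 1 | perovskite film | mirror.

The plates are identical uniaxial crystals, with the optic axis at angle $\theta$ to $z$. It is tilted in the $yz$ plane in plate 1 and in the $xz$ plane in plate 2. Each plate is $N$ half-wavelengths thick for the ordinary wave, $d=N\pi/(n_o\omega_0)$, and $N+1$ half-wavelengths thick for the extraordinary wave. Each film is isotropic, like cubic MAPbBr₃, and one half-wavelength thick.

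Let $C$ be the fraction of the mode energy stored in the plates, and set

$$a=\frac{C}{2n_o^2\omega_0},\qquad k_R=\frac{\sqrt2\cot\theta}{d},\qquad E_R=ak_R^2=\frac{C\omega_0\cot^2\theta}{\pi^2N^2},\qquad(3)$$

$$H_R=ak^2+2ak_R\,(k_xL_1+k_yL_2)+\Delta\,uu^{T},\qquad u=(0,1,-1)^T.\qquad(4)$$

The energy $\Delta$ measures the leakage of the polarizer and vanishes for an ideal one.

**Result 3.** *Fix $R>1$ and the material parameters specified in Materials and Methods, and let $|\Delta|\le RE_R$. There is a constant $M$ with the following property for all large $N$. For every $k\le Rk_R$, Maxwell's equations have exactly three modes, counted with multiplicity, with $|\omega-\omega_0|\le6R^2E_R$. Their values of $\omega-\omega_0$ differ from the eigenvalues of $H_R(\mathbf k)$ by at most $ME_R/N$.*

The proof is in Supplementary text 3. For $\Delta=0$, equation (4) can be written as

$$H_R=a(\mathbf k-\mathbf A)^2-E_R(L_1^2+L_2^2),\qquad \mathbf A=-k_R(L_1,L_2),\qquad -i[A_x,A_y]=k_R^2L_3.\qquad(5)$$

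The bands are $ak^2$ and $ak^2\pm2ak_Rk$. They meet in an untilted cone at normal incidence. The lowest band is

$$E_-(k)=a(k-k_R)^2-E_R,\qquad(6)$$

with eigenvector $(1,\,ik_x/k,\,ik_y/k)/\sqrt2$. Its minimum is a full ring, and the pseudospin is locked to the direction of **k** around that ring. In the exact Maxwell problem the ring is flat to within $O(1/N)$ of its depth. For $\Delta=0$ the linear coupling in (4) is exact at every $N$, so the gauge field is non-Abelian even for thin plates.

As an estimate, take the liquid crystal of (*9*), with $n_o=1.57$ and $n_e=1.98$, at 2.3 eV. For $N=8$, the thickness conditions give $d=1.37$ µm and $\theta=49°$. Equation (3) then gives $k_R=0.90$ µm⁻¹ and $E_R=2.8\,C$ meV. If the polarizer transmits a small amplitude $\tau$ of the blocked polarization, then

$$|\Delta|/E_R\simeq\tfrac{\pi}{2}N|\tau|\tan^2\theta.\qquad(7)$$

An intensity transmission of $10^{-4}$ gives $|\Delta|\simeq0.16E_R$. These are leading-order values, and the $1/N$ corrections need not be small at $N=8$. A second design, using twinned biaxial layers, has a relative error that is quadratic in the birefringence (Supplementary text 3).

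We now turn to condensation. Let $\psi=(\psi_0,\psi_1,\psi_2)$ be the amplitudes of the three modes. In film $j$ both polarizations have the same standing-wave profile, and the Jones vector is proportional to $(\psi_0/\sqrt2,-\psi_j)$. The density and circular polarization in that film are

$$\rho_j=\tfrac12|\psi_0|^2+|\psi_j|^2,\qquad S_j=\sqrt2\,\mathrm{Im}(\psi_0^*\psi_j),$$

up to an irrelevant sign of $S_j$. The usual contact interactions give the mean-field functional

$$\mathcal F=\int\Big[\psi^\dagger(H_R-\mu)\psi+\sum_{j=1,2}\Big(\frac g2\rho_j^2+\frac{g'}2S_j^2\Big)\Big]d^2r.\qquad(8)$$

Here $g=(g_1+g_2)/2$ and $g'=(g_1-g_2)/2$, where $g_1$ and $g_2$ couple equal and opposite spins. We assume the usual polariton regime $g_1>|g_2|$.

**Result 4.** *Take a periodic square whose side is a multiple of $2\sqrt2\pi/k_R$. Let $\Delta\ge0$ and $\mu=-E_R+g\bar\rho/2$, with any $\bar\rho>0$. The minimizers of $\mathcal F$ are exactly*

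$$\psi_0=\sqrt{\bar\rho}\,e^{i\chi}\cos(\mathbf p\cdot\mathbf r+\phi),\qquad(\psi_1,\psi_2)=\nabla\psi_0/k_R,\qquad(9)$$

*with arbitrary $\chi$ and $\phi$. The wavevector is $\mathbf p=k_R(1,\pm1)/\sqrt2$ for $\Delta=0$, and $\mathbf p=k_R(1,1)/\sqrt2$ for $\Delta>0$. This set of states is Lyapunov stable in $H^1$, with or without the gain and relaxation of equation (12).*

The proof is in Supplementary text 4. The condensate occupies two opposite points of the ring. Each film has uniform intensity and a linear polarization that rotates in space with period $\pi/k_R$. Translation symmetry is broken spontaneously, as in the stripe phase of the atomic spin-1 gas (*13*). For $\Delta=0$, the interactions select the diagonals because those directions load the two films equally.

A magnetic field offers a second way around Result 1. Take one biaxial plate cut normal to an optic axis, the geometry of conical refraction (*14*), and give it a single-pass Faraday rotation of 90°. Two circular modes are then degenerate. They obey a spin-½ Rashba Hamiltonian centered at $k=0$, again with a ring of minima (Supplementary text 3).

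The gauge field that (*1*) found at finite momentum can thus be brought to the states in which the ground-state condensate forms. The limits of this conclusion are as follows. Results 1–3 assume lossless layers and ideal mirrors. Result 4 is exact for the model (8), which we adopt as the standard mean-field description and do not derive from the nonlinear Maxwell equations. Resolving the ring requires a linewidth below $E_R$, whereas the quality factor of (*1*) corresponds to about 2.4 meV. The main experimental task is therefore a polarizer that combines high extinction with low loss.

**MATERIALS AND METHODS**

**Layer model**: The layers are nonmagnetic, with a Hermitian permittivity that is piecewise constant in $z$ and smooth in $\omega$ near $\omega_0$. Write its off-diagonal block as $\varepsilon_{\parallel z}=\varepsilon_{zz}\mathbf b$, and set $\tilde\varepsilon=\varepsilon_\parallel-\varepsilon_{zz}\mathbf b\mathbf b^\dagger$. We assume $\varepsilon_{zz}>0$ and positive stored energy, $\partial_\omega(\omega\tilde\varepsilon)>0$.

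For fields proportional to $e^{i\mathbf k\cdot\mathbf r-i\omega t}$, define $\mathbf e=(E_x,E_y)$, $\mathbf h=(H_y,-H_x)$ and $\mathbf k_\perp=(-k_y,k_x)$. The $z$ components of Maxwell's equations give

$$H_z=\mathbf k_\perp\cdot\mathbf e/\omega,\qquad E_z=-\mathbf b^\dagger\mathbf e-\mathbf k\cdot\mathbf h/(\omega\varepsilon_{zz}).$$

The remaining components form Berreman's system (*15*) for $\Phi=(\mathbf e,\mathbf h)^T$:

$$\Phi'=iJK\Phi,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad K=\begin{pmatrix}\omega\tilde\varepsilon-\dfrac{\mathbf k_\perp\mathbf k_\perp^T}{\omega}&-\mathbf b\mathbf k^T\\-\mathbf k\mathbf b^\dagger&\omega-\dfrac{\mathbf k\mathbf k^T}{\omega\varepsilon_{zz}}\end{pmatrix}.\qquad(10)$$

The matrix $K$ is Hermitian.

**Mirrors and polarizer**: A mirror imposes $\mathbf e=0$. The polarizer is a thin sheet with $\varepsilon_{yy}=s\,\delta(z)$ and real constant $s$. Across it, $\mathbf e$ and $h_x$ are continuous and

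$$h_y(0^+)-h_y(0^-)=i\omega s\,e_y(0).\qquad(11)$$

The ideal polarizer has $1/s=0$. In a medium of index $n_o$, the sheet transmits $|\tau|\simeq2n_o/(\omega|s|)$.

**Plates and films**: The plates are nondispersive. We hold $n_o$ and $0<\theta<\pi/2$ fixed, and choose $n_e$ so that the extraordinary index along $z$ is $n_1=n_o(1+1/N)$.

The films have $\varepsilon_p=\varepsilon_b[1+\omega_{LT}/(\omega_X-\omega)]$. We hold $\varepsilon_b$, $N\omega_{LT}$ and $N(\omega_X-\omega_0)$ fixed and positive. The index $n_p=\sqrt{\varepsilon_p(\omega_0)}$ is then fixed, the group index $n_g$ is of order $N$, and the modes keep a finite exciton fraction. With $d_p=\pi/(n_p\omega_0)$, the parameters of (3) and (4) are

$$\ell=d+d_pn_g/n_p,\qquad C=d/\ell,\qquad\Delta=1/(\omega_0s\ell).$$

**Condensate dynamics**: We use the Gross-Pitaevskii equation with Pitaevskii's relaxation term (*16*),

$$i\partial_t\psi=(1-i\Gamma)\,\delta\mathcal F/\delta\psi^*,\qquad\Gamma\ge0.\qquad(12)$$

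For $\Gamma>0$ it contains gain, saturation and energy relaxation. A weakly occupied mode of energy $E$ grows at the rate $\Gamma(\mu-E)$, so the band minimum reaches threshold first. Modes of other longitudinal orders are omitted.

**References**

1. M. S. Spencer et al., *Sci. Adv.* **7**, eabj7667 (2021).
2. H. Terças, H. Flayac, D. D. Solnyshkov, G. Malpuech, *Phys. Rev. Lett.* **112**, 066402 (2014).
3. L. Polimeno et al., *Optica* **8**, 1442 (2021).
4. J. Ren et al., arXiv:2601.21443 (2026).
5. O. Bahrova et al., arXiv:2605.03047 (2026).
6. C. E. Whittaker et al., *Nat. Photonics* **15**, 193 (2021).
7. K. Rechcińska et al., *Science* **366**, 727 (2019).
8. Y. Li et al., *Nat. Commun.* **13**, 3785 (2022).
9. M. Muszyński et al., arXiv:2407.02406 (2024).
10. P. Kokhanchik et al., arXiv:2009.07189 (2020).
11. Y. Chen et al., *Nat. Commun.* **10**, 3125 (2019).
12. G. Juzeliūnas, J. Ruseckas, J. Dalibard, *Phys. Rev. A* **81**, 053403 (2010).
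13. C. Wang, C. Gao, C.-M. Jian, H. Zhai, *Phys. Rev. Lett.* **105**, 160403 (2010).
14. M. V. Berry, M. R. Jeffrey, *Prog. Opt.* **50**, 13 (2007).
15. D. W. Berreman, *J. Opt. Soc. Am.* **62**, 502 (1972).
16. L. P. Pitaevskii, *Sov. Phys. JETP* **8**, 282 (1959).
17. R. M. Foster, *Bell Syst. Tech. J.* **3**, 259 (1924).
18. T. Cazenave, P.-L. Lions, *Commun. Math. Phys.* **85**, 549 (1982).

**SUPPLEMENTARY INFORMATION**

**Supplementary text 1:** *Impedance of a half-cavity*

A half-cavity occupies an interval $I$ with one end at $z=0$ and a mirror at the other. The solutions of (10) with $\mathbf e=0$ on the mirror form a two-dimensional space. The half-cavity is *doubly degenerate* if, at $(\omega_0,k=0)$, all of them also have $\mathbf e(0)=0$.

In that case $\mathbf h(0)$ determines the solution, and this remains true under small changes of $K$. Let $\Psi=(\mathsf E,\mathsf H)^T$ be the $4\times2$ solution with $\mathsf H(0)=1$. Define $Z$ by

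$$\mathsf E(0)=\mp iZ,$$

with the upper sign when $I$ lies in $z>0$. Then $Z(\omega_0,0)=0$.

Equation (10) gives $(\Psi^\dagger J\Psi)'=0$. Evaluating at the two ends of $I$ shows that $Z$ is Hermitian. For a derivative $\partial$ with respect to any real parameter of $K$, it also gives

$$(\Psi^\dagger J\,\partial\Psi)'=i\Psi^\dagger(\partial K)\Psi.$$

The bracket vanishes on the mirror and equals $\mp i\,\partial Z$ at $z=0$. Hence

$$\partial Z=\int_I\Psi^\dagger(\partial K)\Psi\,dz,\qquad(\mathrm S1)$$

which is a form of Foster's reactance theorem (*17*).

Let $K_0=K(\omega_0,0)$, let $\Psi_0$ be the corresponding solution, and put $\delta=\int_I\|K-K_0\|\,dz$. Along the path $K_0+\lambda(K-K_0)$ with $0\le\lambda\le1$, Gronwall's inequality shows that the solution with the same mirror data stays within $O(\delta)$ of $\Psi_0$. For small $\delta$, restoring $\mathsf H(0)=1$ changes it by a further $O(\delta)$. Integrating (S1) over $\lambda$ gives

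$$Z=\int_I\Psi_0^\dagger(K-K_0)\Psi_0\,dz+O(\delta^2).\qquad(\mathrm S2)$$

The constants depend only on a bound for the transfer matrices of $K_0$ between planes of $I$. They do not otherwise depend on the thickness.

With $\nu=\omega-\omega_0$, the integral in (S2) is $\nu W-V-Q$ plus a Taylor remainder in $\nu$. Using the fields of $\Psi_0$,

$$\begin{aligned}W&=\int_I\big[\mathsf E^\dagger\partial_\omega(\omega\tilde\varepsilon)\mathsf E+\mathsf H^\dagger\mathsf H\big]dz>0,\\ V&=\int_I\big[\mathsf E^\dagger\mathbf b\,\mathbf k^T\mathsf H+\mathsf H^\dagger\mathbf k\,\mathbf b^\dagger\mathsf E\big]dz,\\ Q&=\frac1{\omega_0}\int_I\big[\mathsf E^\dagger\mathbf k_\perp\mathbf k_\perp^T\mathsf E+\mathsf H^\dagger\mathbf k\mathbf k^T\mathsf H/\varepsilon_{zz}\big]dz.\end{aligned}\qquad(\mathrm S3)$$

*Counting modes.* Suppose the modes are the null vectors of an $r\times r$ Hermitian matrix $F(\nu)$ that increases strictly on an interval. Suppose also that a fixed positive matrix $P$ satisfies $\|PFP-(\nu-H)\|\le\eta$ there, with $H$ Hermitian. Assume the eigenvalues of $H$ lie in the interval, farther than $\eta$ from its ends.

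Each ordered eigenvalue of $PFP$ is then strictly increasing. By Weyl's inequality, it lies within $\eta$ of $\nu$ minus an ordered eigenvalue of $H$, so it vanishes exactly once. There are therefore exactly $r$ modes, with frequencies within $\eta$ of the eigenvalues of $H$.

**Supplementary text 2:** *Two modes and three modes*

*Proof of Result 1.* A mode is determined by **h** on one mirror, so there are at most two. If there are two, the whole stack is a doubly degenerate half-cavity, and its modes are the null vectors of $Z$.

For real permittivity, (10) at $k=0$ makes $\mathsf H$ real and $\mathsf E$ imaginary. By (S3), $W$ is real and $V$ is imaginary and Hermitian. Thus

$$V=i(\tilde{\mathbf w}\cdot\mathbf k)\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad(\mathrm S4)$$

for a real vector $\tilde{\mathbf w}$. By (S1), $\partial_\omega Z>0$ near $(\omega_0,0)$. Counting modes on a window $|\nu|=O(k)$ gives the Hamiltonian $W^{-1/2}VW^{-1/2}$, with error $O(k^2)$. This equals $(\mathbf w\cdot\mathbf k)\sigma_y$ with $\mathbf w=-\tilde{\mathbf w}/\sqrt{\det W}$. ∎

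*Proof of Result 2.* Let half 1 lie in $z>0$ and half 2 in $z<0$. Since $h_x$ is continuous, write

$$\mathbf h(0^+)=(c_0,c_1)=P_1c,\qquad\mathbf h(0^-)=(c_0,c_2)=P_2c,$$

where $c\in\mathbb C^3$. Then $\mathbf e(0)=-iZ_1P_1c=iZ_2P_2c$. Continuity of $e_x$, together with condition (11) evaluated from each side, gives

$$(Z_1P_1c)_x+(Z_2P_2c)_x=0,\qquad(Z_1P_1c)_y=\frac{c_1-c_2}{\omega s}=-(Z_2P_2c)_y.$$

The modes are therefore exactly the null vectors of

$$F=P_1^TZ_1P_1+P_2^TZ_2P_2-\frac{uu^T}{\omega s}.\qquad(\mathrm S5)$$

For $1/s=0$ we have $F(\omega_0,0)=0$, so there are three modes. By (S4), their linear Hamiltonian is

$$\mathcal W^{-1/2}\big[(\tilde{\mathbf w}_1\cdot\mathbf k)L_1+(\tilde{\mathbf w}_2\cdot\mathbf k)L_2\big]\mathcal W^{-1/2},\qquad\mathcal W=\sum_jP_j^TW_jP_j.$$

Here $\mathcal W$ is real and positive definite. The coefficients of $k_x$ and $k_y$ are $i$ times real antisymmetric $3\times3$ matrices. The commutator of such matrices corresponds to the cross product in $\mathbb R^3$, so they commute exactly when they are linearly dependent. Congruence by $\mathcal W^{-1/2}$ preserves linear independence. The coefficients therefore fail to commute exactly when $\tilde{\mathbf w}_1$ and $\tilde{\mathbf w}_2$ are independent. ∎

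**Supplementary text 3:** *Rashba Hamiltonian around normal incidence*

*Proof of Result 3.* A tilted uniaxial plate has

$$\varepsilon_{zz}=n_o^2\sin^2\theta+n_e^2\cos^2\theta.$$

The eigenvalues of $\tilde\varepsilon$ are $n_1^2=n_o^2n_e^2/\varepsilon_{zz}$ along the tilt and $n_o^2$ across it. The vector **b** points along the tilt, with magnitude

$$b=\frac{(n_e^2-n_o^2)\sin\theta\cos\theta}{\varepsilon_{zz}}=\Big(\frac{n_1^2}{n_o^2}-1\Big)\cot\theta=\frac{2N+1}{N^2}\cot\theta.$$

In particular, $b$, $n_1-n_o$ and $\varepsilon_{zz}-n_o^2$ are all $O(1/N)$.

At $(\omega_0,0)$ the matrices $\mathsf E$ and $\mathsf H$ are diagonal. For a polarization with index $n$ and order $m$ in the plate, their entries are

$$\mathsf E=\frac in\sin\frac{m\pi z}{d},\qquad\mathsf H=\cos\frac{m\pi z}{d},$$

with $(n,m)=(n_o,N)$ or $(n_1,N+1)$. The electric field vanishes at $|z|=d$. Each film continues this solution by one half-wave, with amplitude $(-1)^m$, so $\mathbf e=0$ on the mirror. Both halves are thus doubly degenerate.

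We evaluate the three integrals (S3) in turn.

*Weight.* For either polarization, the plate contributes $d$ and the film contributes $d_pn_g/n_p$. Hence $W_1=W_2=\ell\cdot1$.

*Linear term.* Only the plates contribute. We need

$$\Lambda=\frac1{n_1}\int_0^d\sin\frac{(N+1)\pi z}{d}\cos\frac{N\pi z}{d}\,dz=\frac{2Nd}{\pi n_o(2N+1)}.$$

In plate 1, $\mathbf b=b\hat y$, and the second term of $V$ gives $(V_1)_{xy}=i\Lambda bk_x$. In plate 2, $\mathbf b=b\hat x$, and the first term gives $(V_2)_{xy}=i\Lambda bk_y$. In the latter case the minus sign from $\mathsf E^\dagger$ cancels the sign from integrating over $z<0$. Note that $\Lambda b=2d\cot\theta/(\pi n_oN)$.

*Quadratic term.* Sines of orders $N$ and $N+1$ are orthogonal across the plate, and so are the cosines. The plate contribution is therefore diagonal, with entries

$$\frac{d}{2\omega_0}\Big(\frac{k_y^2}{n_x^2}+\frac{k_x^2}{\varepsilon_{zz}}\Big),\qquad\frac{d}{2\omega_0}\Big(\frac{k_x^2}{n_y^2}+\frac{k_y^2}{\varepsilon_{zz}}\Big),$$

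where $n_x$ and $n_y$ are the indices for the two polarizations. The film contributes $O(k^2)$. Thus $Q_j=\ell ak^2\cdot1+O(k^2)$, uniformly in $N$.

*Errors.* In the stated window, $k=O(N^{-1})$, $\nu=O(N^{-2})$ and $1/s=O(N^{-1})$. Each half consists of two homogeneous layers with indices bounded above and below. Its transfer matrices at $K_0$ are therefore bounded independently of $N$.

In the film, $\partial_\omega\varepsilon_p=O(N)$ and $\partial_\omega^2\varepsilon_p=O(N^2)$. It follows that

$$\delta=O\big(N(|\nu|+bk+k^2)\big)+O(N|\nu|+k^2)=O(N^{-1}),$$

where the two terms come from the plate and the film. The Taylor remainder in $\nu$ is $O(N^2\nu^2+N|\nu|k^2)=O(N^{-2})$. Inserting these estimates into (S2) and (S5), with $G=\mathrm{diag}(2,1,1)$, gives

$$F=\ell(\nu-ak^2)G-\Lambda b\,(k_xL_1+k_yL_2)-\ell\Delta\,uu^T+O(N^{-2}).$$

Take $P=(\ell G)^{-1/2}$ and note that $\ell$ is of order $N$. Since $\Lambda b/(\sqrt2\,\ell)=2ak_R$, we obtain

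$$PFP=\nu-H_R+O(N^{-3}).\qquad(\mathrm S6)$$

It remains to check monotonicity. The matrix $\partial_\omega K$ is positive in the film and bounded below by a positive constant in the plate. The transfer matrices and their inverses are uniformly bounded, so (S1) gives $\partial_\omega Z_j\ge\text{const}\cdot N$. The derivative of the last term of (S5) is $O(1/N)$. Hence $F$ is strictly increasing for large $N$.

Finally, $\|H_R\|\le5R^2E_R$ and $E_R$ is of order $N^{-2}$. Counting modes completes the proof. ∎

The normalized mode amplitudes are $\psi=P^{-1}c$. Together with the signs $(-1)^m$, this gives the Jones vectors used in (8).

*A flatter ring.* Let each half be one half-wave thick, $d=\pi/q$ with $q=n\omega_0$. Fill it with a biaxial medium for which $\tilde\varepsilon=\varepsilon_{zz}=n(\omega)^2$, with group index $n_g$. Twin the layers so that $\mathbf b=b\,\mathrm{sgn}(\sin2qz)\,\mathbf m_j$, where $\mathbf m_1=\hat y$, $\mathbf m_2=-\hat x$ and $b$ is constant.

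Now $\mathsf H=\cos qz$ and $\mathsf E=(i/n)\sin qz$ for both polarizations. Equation (S3) gives

$$W_j=\frac{dn_g}{n},\qquad Q_j=\frac{dk^2}{2\omega_0n^2},\qquad(V_1)_{xy}=\frac{ibd}{\pi n}k_x,\qquad(V_2)_{xy}=\frac{ibd}{\pi n}k_y.$$

This yields (4) with $a=1/(2\omega_0nn_g)$ and $k_R=bq/(\sqrt2\pi)$. For $k=O(b)$ and $\nu,\Delta=O(b^2)$, we have $\delta=O(b^2)$. The error is then $O(b^4)$, which is $O(b^2)$ relative to $E_R$.

*Spin-½ with a magnetic field.* Close a single plate by two mirrors. Let $\mathbf b=b\hat x$ be constant, and let $\tilde\varepsilon$ have eigenvectors $\mathbf f_\pm=(1,\pm i)/\sqrt2$. Choose their indices as $n_+=(N+1)\pi/(\omega_0d)$ and $n_-=N\pi/(\omega_0d)$.

In this basis, the columns of $\mathsf H$ are $\mathbf f_\pm\cos(n_\pm\omega_0z)$, and those of $\mathsf E$ are $(i/n_\pm)\mathbf f_\pm\sin(n_\pm\omega_0z)$. Both $W$ and $Q$ are diagonal, with

$$Q_{\pm\pm}=\frac{dk^2}{4\omega_0}\Big(\frac1{n_\pm^2}+\frac1{\varepsilon_{zz}}\Big).$$

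The diagonal of $V$ vanishes because $\int_0^d\sin(n_\pm\omega_0z)\cos(n_\pm\omega_0z)\,dz=0$. Each of its two terms contributes $-i\Lambda bk_-/2$ to $V_{+-}$, where $n_-$ replaces $n_o$ in $\Lambda$. For fixed $N$ and $k=O(b)$, counting modes gives

$$H=\begin{pmatrix}a_+k^2&-ivk_-\\ivk_+&a_-k^2\end{pmatrix}+O(b^4),\qquad a_\pm=\frac{Q_{\pm\pm}}{k^2W_{\pm\pm}},\qquad v=\frac{\Lambda b}{\sqrt{W_{++}W_{--}}}.$$

The lower eigenvalue of this matrix depends only on $k$. It decreases near $k=0$ and grows at large $k$, so its minima form a ring.

**Supplementary text 4:** *Ground states and their stability*

Write $\boldsymbol\psi_\parallel=(\psi_1,\psi_2)$, and let $\mathcal A$ be the area of the square. With $\mathbf k=-i\nabla$, the SOC energy is $4ak_R\,\mathrm{Re}\int\psi_0^*\,\nabla\cdot\boldsymbol\psi_\parallel$. On a periodic domain,

$$\int|\nabla\boldsymbol\psi_\parallel|^2=\int\big(|\nabla\cdot\boldsymbol\psi_\parallel|^2+|\nabla\times\boldsymbol\psi_\parallel|^2\big).$$

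Using $\rho_1+\rho_2=|\psi|^2$ and completing squares gives

$$\begin{aligned}\mathcal F+\frac{g\bar\rho^2\mathcal A}{4}=\int\Big\{&a|\nabla\psi_0-k_R\boldsymbol\psi_\parallel|^2+a|\nabla\cdot\boldsymbol\psi_\parallel+k_R\psi_0|^2+a|\nabla\times\boldsymbol\psi_\parallel|^2\\&+\Delta|\psi_1-\psi_2|^2+\sum_j\Big[\frac g2\Big(\rho_j-\frac{\bar\rho}2\Big)^2+\frac{g'}2S_j^2\Big]\Big\}d^2r.\end{aligned}\qquad(\mathrm S7)$$

Every term is nonnegative, and all of them vanish on the states (9). These states are therefore minimizers.

Conversely, every minimizer makes all the terms vanish. The first two give $\boldsymbol\psi_\parallel=\nabla\psi_0/k_R$ and $\nabla^2\psi_0=-k_R^2\psi_0$. Thus $\psi_0$ is a trigonometric polynomial, and it is nonzero because $\bar\rho>0$.

The conditions $S_j=0$ give $\mathrm{Im}(\psi_0^*\nabla\psi_0)=0$. The phase of $\psi_0$ is then constant on some disc. By analyticity, $\psi_0=e^{i\chi}f$ everywhere, with $f$ real.

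The condition $\rho_1=\rho_2$ now reads

$$(\partial_xf-\partial_yf)(\partial_xf+\partial_yf)=0.$$

Both factors are analytic, so one vanishes identically. Hence $f$ depends only on $x+y$ or only on $x-y$, and the Helmholtz equation makes it a cosine of wavenumber $k_R$. The condition $\rho_j=\bar\rho/2$ fixes its amplitude. If $\Delta>0$, the condition $\psi_1=\psi_2$ selects $x+y$. This proves (9).

For stability we use the argument of Cazenave and Lions (*18*). By (S7), a minimizing sequence is bounded in $L^4$, and then in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^4$. All terms of $\mathcal F$ other than $a\|\nabla\psi\|^2$ converge along it. By lower semicontinuity the limit is a minimizer. The gradient norms must then converge too, so the convergence is strong in $H^1$.

It follows that, for each $\epsilon>0$, every state with $\mathcal F$ sufficiently close to its minimum lies within $\epsilon$ of the set (9). The functional $\mathcal F$ is continuous on $H^1$, and smooth solutions of (12) satisfy

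$$\frac{d\mathcal F}{dt}=-2\Gamma\,\Big\|\frac{\delta\mathcal F}{\delta\psi^*}\Big\|^2\le0.$$

Any such solution that starts close enough to (9) therefore stays within $\epsilon$ of that set. The same holds for any $H^1$ solution along which $\mathcal F$ does not increase. This proves Result 4. ∎
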